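\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Gade singularity for random hopping on the honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
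Gade predicted in 1993 that the density of states of a two-dimensional bipartite random hopping model diverges at zero energy faster than every integrable power. Motrunich, Damle and Huse later argued that the integrated density of states should behave like $\exp(-c|\log E|^{2/3})$. We prove the lower bound in this prediction, up to a factor $(\log|\log E|)^{2/3}$ in the exponent, for a nearest-neighbour lattice model with independent hoppings. The model is the honeycomb lattice with Gamma distributed amplitudes in one edge direction and constant amplitudes in the other two. The bound holds in infinite volume, for every shape parameter of the Gamma law, on average over any open set of parameters in the metallic phase. In particular, for generic parameters in this phase the integrated density of states is not H\"older continuous at zero.
\end{abstract}

\section{Introduction}

A \emph{random hopping model} on a bipartite lattice assigns a random amplitude to each edge and has no on-site potential. Its Hamiltonian is $\left(\begin{smallmatrix}0&K\\K^T&0\end{smallmatrix}\right)$, where $K$ is the matrix of amplitudes between the two sublattices. The spectrum is symmetric about the \emph{band centre} $E=0$. The \emph{integrated density of states} $N(E)$ is the fraction of the singular values of $K$ that lie in $[0,E]$, in the limit of infinite volume.

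We work on the honeycomb lattice, with both sublattices indexed by $\Z^2$. Fix $\alpha>0$, and let $a_x$, $x\in\Z^2$, be independent with the Gamma density $a^{\alpha-1}e^{-a}/\Gamma(\alpha)$. For $B=(B_1,B_2)\in\R^2$ put
\begin{equation}\label{model}
(K_B\psi)(x)=a_x\psi(x)+e^{B_1}\psi(x+e_1)+e^{B_2}\psi(x+e_2),
\end{equation}
and write $N_B$ for the integrated density of states. The matrix $K_B$ is also a Kasteleyn matrix, so its determinant counts weighted perfect matchings. The \emph{metallic phase} $\cL$ is the set of $B$ for which a random perfect matching uses all three edge directions with positive density. The formal definition is in Section \ref{sec:prelim}.

In one dimension, Dyson \cite{Dy} found the singularity $N(E)\asymp|\log E|^{-2}$ for Gamma distributed couplings, and Kotowski and Vir\'ag \cite{KV} proved it for general laws. In two dimensions, the field theory of Gade and Wegner \cite{GW,Gade} predicts a metallic phase in which $N(E)$ vanishes more slowly than any power of $E$. Gade's form was $\exp(-c|\log E|^{1/2})$. Using a heuristic correspondence with monomers in a random dimer model, Motrunich, Damle and Huse \cite{MDH} corrected this to
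\begin{equation}\label{MDH}
N(E)\approx\exp\bigl(-c|\log E|^{2/3}\bigr).
\end{equation}
Mudry, Ryu and Furusaki \cite{MRF} reached the same form by field theory; see \cite{EM} for a survey. Rigorous work on random hopping in higher dimensions, such as \cite{KN}, concerns energies away from the band centre. We know of no published proof that the density of states diverges in the metallic phase of a two-dimensional lattice model with independent hoppings.

Our main result (Theorem \ref{main}) is that for every nonempty open set $U\subset\cL$ and all small $E$,
\[
\int_U N_B(E)\,dB\ \ge\ \exp\Bigl(-C\bigl(|\log E|\,\log|\log E|\bigr)^{2/3}\Bigr).
\]
Thus the singularity exists, and it is at least as strong as \eqref{MDH} up to the iterated logarithm. We do not prove the matching upper bound, nor a bound at a prescribed value of $B$.

Section \ref{sec:prelim} collects the results we quote. The main ones are the description of dimer spectral curves by Kenyon, Okounkov and Sheffield \cite{KOS,KO}, and the theorem of George and Inchiostro \cite{GI} that the spectral transform preserves the Poisson bracket of Goncharov and Kenyon \cite{GK}.

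In Section \ref{sec:torus} we study matchings of a torus through the coefficients of the spectral curve, which are the invariants of urban renewal \cite{GK}. Gamma weights are known to be special for such local moves. They give a solvable polymer \cite{CSS,OO}, and they stay independent under domino shuffling \cite{DVP}. We find the law of their spectral curve. It shows that a small change in the law of the weights can imitate a much larger change of $B$.

Section \ref{sec:res} is deterministic. It gives an identity for the motion of sublattice charge as the energy is lowered, and shows that the resolvent in a box feels the outside only through a matrix of small rank.

Finally, in Section \ref{sec:dos} we prove the theorem. If low-energy states are too rare, the charge at each of $M$ dyadic length scales is driven by a source of size $\sqrt M$. This is the growth of the effective disorder used in \cite{MDH}. All these charges must be removed as the energy is lowered, and the total rate of removal is bounded up to a logarithm. Hence $|\log E|$ must be at least about $M^{3/2}$.

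\section{Preliminary results and the spectral transform}\label{sec:prelim}

Constants $c,C>0$ may depend on $\alpha$ and on the fixed sets under discussion. On a finite square of $\Z^2$, the symbol $K_B$ denotes the restriction of \eqref{model}. As the square grows, the mean empirical distribution of its singular values converges weakly, and $N_B$ is the distribution function of the limit. The restriction is triangular with determinant $\prod a_x$, so $N_B(E)\le C/|\log E|$ for small $E$. In particular there is no atom at zero.

We also consider \eqref{model} on the torus $(\Z/L\Z)^2$, where $L\ge4$ is always a power of $2$. Let $Z_L(B)$ be the total weight of the perfect matchings of this torus. By Kasteleyn's theorem, $\det K_B=P(e^{LB_1},e^{LB_2})$ for a polynomial $P(z,w)$ of degree $L$, and $Z_L(B)$ is the sum of the absolute values of its terms. The normalized \emph{Ronkin function} is
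\[
f_L(B)=\frac1{4\pi^2L^2}\int_{[0,2\pi]^2}\log\bigl|P(e^{LB_1+i\theta_1},e^{LB_2+i\theta_2})\bigr|\,d\theta .
\]
Mahler's bound for the coefficients of a polynomial gives
\begin{equation}\label{mahler}
0\le L^{-2}\log Z_L-f_L\le L^{-1}\log4 .
\end{equation}
Let $\sigma_L=f_L^*$ be the Legendre transform. Since $Z_L$ lies between $\max(\prod a_x,e^{L^2B_1},e^{L^2B_2})$ and $\prod(a_x+e^{B_1}+e^{B_2})$, the domain of $\sigma_L$ is the triangle $\Delta=\{s_1,s_2\ge0,\ s_1+s_2\le1\}$, and there
\begin{equation}\label{sigmabound}
|\sigma_L|\le C+L^{-2}\textstyle\sum_x|\log a_x| .
\end{equation}

\begin{lemma}\label{limit}
There is a deterministic convex function $f$ such that $L^{-2}\log Z_L\to f$ locally uniformly, in probability. Moreover $\E\log Z_L\le L^2f+CL^{3/2}$.
\end{lemma}

\begin{proof}
Write $Z_L=\sum_I Z_L^I$ according to the set $I$ of matched edges among the $2L$ edges crossing the boundary of a fundamental square. Omit the terms that vanish. Each $\log Z_L^I$ is $1$-Lipschitz in every $\log a_x$. Taking martingale differences,
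\[
\E\exp\bigl(t(\log Z_L^I-\E\log Z_L^I)\bigr)\le e^{Ct^2L^2}\qquad(|t|\le c),
\]
and the same holds for $\log Z_L$. There are at most $4^L$ sets $I$, so the choice $t=cL^{-1/2}$ gives $\E\log Z_L\le\max_I\E\log Z_L^I+CL^{3/2}$. Four matchings with the same $I$ glue to a matching of the torus of side $2L$. Hence $\E\log Z_{2L}\ge4\E\log Z_L-CL^{3/2}$. Both claims follow, since $L^{-2}\log Z_L$ is concentrated and is uniformly Lipschitz in $B$.
\end{proof}

Put $\sigma=f^*$. Then $\sigma_L\to\sigma$ locally uniformly on the interior $\Delta^\circ$, in probability. We define
\[
\cL=\{B: f\text{ has a subgradient in }\Delta^\circ\text{ at }B\}.
\]

For arbitrary positive edge weights on the honeycomb torus, $P$ and $f_L$ are defined in the same way. A \emph{gauge transformation} multiplies all weights at a vertex by a positive number. The \emph{zigzag weights} are the alternating products along the $3L$ cycles that use only two edge directions. The \emph{amoeba} is the image of $\{P=0\}$ under $(z,w)\mapsto(\log|z|,\log|w|)=LB$. Let $\Delta_L=\Delta^\circ\cap L^{-1}\Z^2$.

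\begin{theorem}[\cite{MR,KOS,KO,GI}]\label{spectral}
Consider positive edge weights on the honeycomb torus of side $L$.

(a) The curve $P=0$ is a Harnack curve. Its amoeba has one hole, possibly empty, for each $s\in\Delta_L$, and $\nabla f_L=s$ on that hole. Inside the amoeba $\det D^2f_L=\pi^{-2}$. If no hole is empty, the projective curve $\cC$ is smooth of genus $|\Delta_L|$. Its real locus then consists of an outer component and one oval for each hole, and cuts $\cC$ into two halves. Either half $\cC^+$ is mapped diffeomorphically onto the interior of the amoeba, where $\pi L\nabla f_L=\pm(\arg w,-\arg z)$ up to constants.

(b) The zigzag weights determine the coefficients of $P$ on the boundary of its Newton triangle, up to a common factor. The Harnack curves with given boundary coefficients are parametrized by the areas $A=(A_s)\in[0,\infty)^{\Delta_L}$ of the holes, and the parametrization is a diffeomorphism on $(0,\infty)^{\Delta_L}$.

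(c) The spectral transform is a proper bijection from the gauge classes of weights to the triples consisting of a Harnack curve, an ordering of its points on each coordinate line, and one point $(z_s,w_s)$ on each oval.

(d) The Goncharov--Kenyon bracket has constant coefficients in the logarithms of the weights, and its symplectic leaves are the level sets of the zigzag weights. On a generic leaf the spectral transform carries the symplectic form to $\pm\sum_s d\log z_s\wedge d\log w_s$.
\end{theorem}

Parts (a)--(c) can be found in \cite{KOS,KO}, and the second sentence of (d) is the main theorem of \cite{GI}.

For a convex function $u$ in the plane, $\MA(u)$ is its Monge--Amp\`ere measure, which gives a set the area of its image under the subdifferential. By Theorem \ref{spectral}(a), on $\Delta^\circ$ we have
\begin{equation}\label{MA}
\MA(\sigma_L)=\pi^2\,ds+m_L,\qquad m_L=L^{-2}\sum_{s\in\Delta_L}A_s\delta_s .
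\end{equation}
The values of $\sigma_L$ on $\partial\Delta$ depend only on the boundary coefficients of $P$.

We use the following standard facts \cite{Gut,Fig}. The measure $\MA(u)$ is weakly continuous under locally uniform convergence, and $\MA(u+v)\ge\MA(u)+\MA(v)$. If $\MA(u)\ge\MA(v)$ in a bounded open set and $u\le v$ on its boundary, then $u\le v$ (the \emph{comparison principle}). Every finite measure $\nu$ on $\Delta^\circ$ is $\MA(v)$ for a convex $v$ that vanishes on $\partial\Delta$, and $|v|\le C\nu(\Delta^\circ)^{1/2}$ (\emph{Aleksandrov's estimate}). We also need the interior regularity theory.

\begin{theorem}[Aleksandrov, Caffarelli; see \cite{Caf,Gut,Fig}]\label{caff}
Let $u$ be convex in a planar domain, and let $\MA(u)$ have a density that is locally bounded between positive constants. Then $u$ is strictly convex and $C^1$. For $s$ in a fixed compact set and small $h$, let $S_h(s)$ be the set where $u$ exceeds its tangent plane at $s$ by at most $h$. This set is compact and contains the disc of radius $ch$ about $s$. There is a parallelogram $\Pi$ centred at $s$, of area at least $ch$, with
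\[
S_{ch}(s)\subset\tfrac14\Pi\subset\Pi\subset S_h(s),
\]
where $\frac14\Pi$ is the concentric dilate. If the density is locally H\"older continuous, then $u$ is $C^2$.
\end{theorem}

\section{The honeycomb torus with Gamma weights}\label{sec:torus}

In this section the weights are those of \eqref{model}, and $Q$ denotes a closed square in $\Delta^\circ$. We prove that $\sigma$ is regular, and we bound the cost of perturbing it.

\begin{theorem}\label{tilt}
(a) The function $\sigma$ is $C^2$ on $\Delta^\circ$, with $\det D^2\sigma>\pi^2$. Hence $\cL=\nabla\sigma(\Delta^\circ)$ is open and has area at least $\pi^2/2$, and $f$ is $C^2$ on $\cL$ with positive definite Hessian.

(b) For each $Q$ there are $c,C>0$ with the following property. If $\psi$ is smooth, supported in $Q$, and $\|\psi\|_{C^2}\le c$, then there are events $\mathcal E_L$ on which $L^{-2}\log Z_L\to(\sigma+\psi)^*$ locally uniformly, and
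\[
\PP(\mathcal E_L)\ge\exp\Bigl(-CL^2\int|D^2\psi|^2\,ds-o(L^2)\Bigr).
\]
\end{theorem}

The proof needs three lemmas. For $d\in\Z/L\Z$, let $h_d$ be the sum of the $a_x$ on the diagonal $x_1+x_2=d$. Put $\Theta=\prod_dh_d$ and $H=\sum_xa_x$. If $P_k$ is the homogeneous part of $P$ of degree $k$, then
\begin{equation}\label{top}
P_L=\pm(z-w)^L,\qquad P_{L-1}(1,1)=\pm\Theta .
\end{equation}
Indeed, group the sites by diagonals. Then $K_B$ is block cyclic. Its diagonal blocks are diagonal matrices $D_d$ of the $a_x$, and its other nonzero blocks equal $T=e^{B_1}S+e^{B_2}$, where $S$ is the cyclic shift. So $P_L=\pm(\det T)^L$ and $P_{L-1}=\pm\tr\prod_d(\operatorname{adj}(T)D_d)$. These are polynomial identities in $(e^{B_1},e^{B_2})$. At $(1,-1)$ we have $z=w=1$, and $\pm\operatorname{adj}(T)$ is the all-ones matrix. This gives \eqref{top}.

Thus $\cC$ meets the line at infinity in a single point $p_\infty$, near which
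\begin{equation}\label{puiseux}
(1-w/z)^L=\pm\Theta z^{-1}(1+o(1)).
\end{equation}
A variation $\dot P$ of the interior coefficients of $P$ defines the holomorphic differential
\begin{equation}\label{Omega}
\Omega=-\frac{\dot P\,dz}{zw\,\partial_wP},
\end{equation}
which is the variation of $\log w\,d\log z$ at fixed $z$. The area of a hole is the integral of $\log|w|\,d\log|z|$ around it. Therefore $\dot A_s=\oint_s\Omega$, where $\oint_s$ is taken over the oval $s$ and all ovals are oriented as the boundary of a suitable half of $\cC$.

\begin{lemma}[Area Lemma]\label{area}
Condition on the zigzag weights and on the ratios $h_d/\Theta^{1/L}$. Then $H$ is a constant multiple of $\Theta^{1/L}$ and is a smooth function of $A$. The conditional density of $A$ on $(0,\infty)^{\Delta_L}$ is proportional to $e^{-H(A)}$.
\end{lemma}

\begin{proof}
The first claim follows from $H=\sum h_d$, from \eqref{top}, and from Theorem \ref{spectral}(b).

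In logarithmic coordinates the symplectic leaves are parallel affine spaces, and their Liouville measure is a fixed multiple of Lebesgue measure. We show that $A$ carries it to Lebesgue measure. Let $\Omega_s$ be the differential \eqref{Omega} for the variation $\partial/\partial A_s$. On a generic leaf, Theorem \ref{spectral}(c,d) expresses Liouville measure as $|\det(\Omega_s(p_{s'}))|\,dA$, where $p_{s'}$ runs over the oval $s'$. The determinant never vanishes. Otherwise a nonzero real holomorphic differential would vanish on every oval, hence twice on every oval, whereas it has only $2|\Delta_L|-2$ zeros. So the integral over the ovals is $|\det(\oint_{s'}\Omega_s)|=1$, as claimed.

The map from gauge classes to zigzag weights and areas is continuous. It is also proper. Bounds on these data bound $\sigma_L$ by \eqref{MA} and Aleksandrov's estimate, then the coefficients of $P$ by \eqref{mahler}, and then the gauge class by Theorem \ref{spectral}(c). The claim therefore passes from generic leaves to all leaves by dominated convergence.

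The weights \eqref{model} with $B=0$ represent exactly the gauge classes in which the zigzags avoiding the $a$-edges have weight $1$. The remaining gauge freedom multiplies the $a_x$ on diagonal $d$ by $\lambda_d$, where $\prod\lambda_d=1$. The numbers $\log(h_d/\Theta^{1/L})$ are linear coordinates on each such gauge orbit. So the conditioning turns $\prod da_x/a_x$ into Lebesgue measure on a leaf. The density of the $a_x$ with respect to $\prod da_x/a_x$ is proportional to $(\prod a_x)^\alpha e^{-H}$, and $\prod a_x$ is determined by the zigzag weights.
\end{proof}

We keep the conditioned data fixed when we vary $A$. Primes refer to a second vector of areas $A'$.

\begin{lemma}[Comparison Lemma]\label{comp}
Let $A$ and $A'$ agree outside $Q$.

(a) If $A\le A'$, then $H\le H'$ and $0\le\sigma_L-\sigma_L'\le C\bigl(L^{-2}\sum_s(A_s'-A_s)\bigr)^{1/2}$.

(b) Let $t=\max_{\partial Q}|\sigma_L'-\sigma_L|$. Then $|\sigma'_L-\sigma_L|\le Ct\dist(\cdot,\partial\Delta)$ outside $Q$, and $|\log(H'/H)|\le Ct$.

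(c) We have $\sum_{s\in Q}A_s\,\partial H/\partial A_s\le CH\osc_\Delta\sigma_L$.
\end{lemma}

\begin{proof}
The bounds on $\sigma_L-\sigma_L'$ in (a) follow from \eqref{MA}, the comparison principle and Aleksandrov's estimate. For the first bound in (b), apply the comparison principle on $\Delta^\circ\setminus Q$, adding multiples of the affine functions that vanish on the sides of $\Delta$.

The subdifferential of $\sigma_L$ at the corner $(1,0)$ is the closure of the region outside the amoeba in which $z^L$ dominates. By \eqref{puiseux}, as $B_1\to\infty$ this region is described by
\[
B_1-B_2\ge L^{-1}\Theta^{1/L}e^{-B_1}(1+o(1)).
\]
Suppose that $\sigma_L'\ge\sigma_L-b(1-s_1-s_2)$ near this corner. Then the region for $A'$ contains the region for $A$ translated by $(b,b)$, and so $H'\le e^bH$. Exchanging $A$ and $A'$ where needed, we get the statements on $H$ in (a) and (b).

For (c), take $A'=(1+\delta)A$ on $Q$. The comparison principle gives $\sigma_L+\delta(\sigma_L-\max\sigma_L)\le\sigma'_L\le\sigma_L$. Apply (b) and let $\delta\to0$.
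\end{proof}

The gradient $\nabla f_L$ identifies the interior of $\cC^+$ with $\Delta^\circ\setminus\Delta_L$, and collapses the oval $s$ to the point $s$. Call a function on an open subset of $\Delta^\circ$ \emph{balanced} if, viewed on $\cC^+$, it is harmonic, is constant on each oval, and has zero flux through each oval. By Hopf's lemma, balanced functions obey the maximum principle.

\begin{lemma}[Harnack Lemma]\label{harnack}
(a) There is a positive balanced function $\omega$ on $\Delta^\circ$ with $\omega(s)=\partial H/\partial A_s$ for all $s\in\Delta_L$.

(b) Let $\Pi\subset\Delta^\circ$ be a parallelogram on which $\sigma_L$ differs from an affine function by at most $b|\Pi|$. Every positive balanced function $v$ on $\Pi$ satisfies $\osc_{\frac14\Pi}\log v\le Cb$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
(a) Take the Poisson kernel of $\cC^+$ with pole at $p_\infty$, and add a combination of the harmonic measures of the ovals so that all fluxes through ovals vanish. The result $\omega$ is balanced, and is positive by the maximum principle.

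For $\Omega$ as in \eqref{Omega}, the function $v=\operatorname{Im}\int\Omega$ is single-valued and harmonic on $\cC^+$, and is constant on each boundary component. Normalize it to vanish on the outer one. Its flux through the oval $s$ is $\dot A_s$, up to a common sign. By Green's formula, $\sum_s\omega(s)\dot A_s$ is a fixed nonzero multiple of the normal derivative of $v$ at $p_\infty$. By \eqref{top} and \eqref{puiseux}, in the local coordinate $z^{-1/L}$ the value of $\Omega$ at $p_\infty$ is a fixed nonzero multiple of $\dot\Theta$. Hence $\partial H/\partial A_s$ is a fixed nonzero multiple of $\omega(s)$. The multiple is positive by Lemma \ref{comp}(a).

(b) By the formula for $\nabla f_L$ in Theorem \ref{spectral}(a), the harmonic conjugates of $s_1$ and $s_2$ are $B_2/\pi$ and $-B_1/\pi$, up to a common sign. Since $B=\nabla\sigma_L(s)$, the Dirichlet integral of a function $u$ on $\cC^+$ equals
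\[
\pi^{-1}\int\nabla u\cdot\mathsf U\nabla u\,ds,
\]
where $\mathsf U$ is the cofactor matrix of $D^2\sigma_L$. Note that $\det\mathsf U=\pi^2$.

These facts are preserved when we make an affine change of $s$ and rescale $\sigma_L$ accordingly. So we may assume that $\Pi$ is a unit square. Let $\zeta$ be a cutoff equal to $1$ on $\frac12\Pi$ and supported in $\frac34\Pi$. Integrate by parts against $\zeta^2/v$. The ovals give no boundary terms, because $v$ is balanced. We obtain
\[
\int_{\frac12\Pi}\nabla\log v\cdot\mathsf U\nabla\log v\le4\int\nabla\zeta\cdot\mathsf U\nabla\zeta\le C\int_{\frac34\Pi}\tr D^2\sigma_L\le Cb,
\]
where the last step uses convexity. As $\tr\mathsf U^{-1}=\pi^{-2}\tr D^2\sigma_L$, the Cauchy--Schwarz inequality gives $\int_{\frac12\Pi}|\nabla\log v|\le Cb$. Hence $\log v$ has variation at most $Cb$ on the boundary of some square between $\frac14\Pi$ and $\frac12\Pi$, and we may choose this boundary to miss $\Delta_L$. The maximum principle finishes the proof.
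\end{proof}

\begin{proof}[Proof of Theorem \ref{tilt}]
By \eqref{MA}, the measures $m_L$ converge in probability to $m=\MA(\sigma)-\pi^2ds$. Also $H\le CL^2$ with probability tending to $1$.

Let $\theta:\Delta\to[\frac12,2]$ equal $1$ outside $Q$, and put $A'_s=\theta(s)A_s$. Suppose that $H'\le H+o(L^2)$ on an event of probability at least $\frac12$. By the Area Lemma, the image of this event under $A\mapsto A'$ has probability at least
\begin{equation}\label{dilate}
e^{-o(L^2)}\prod_{s\in\Delta_L}\theta(s).
\end{equation}

(a) We first note that $m(Q)>0$ for every $Q$. Otherwise take $\theta=2$ on $Q$. The Comparison Lemma gives $H'-H=o(L^2)$ in probability, and \eqref{dilate} exceeds $1$.

For a compact set $S\subset\Delta^\circ$, let $\Gamma(S)$ be the infimum of the numbers $\gamma$ such that $\max_S\omega\le\gamma\min_S\omega$ with probability tending to $1$. It is finite by the Harnack Lemma. Put $y_L(Q)=\int_Q\omega\,dm_L$. Since $H$ is increasing in $A_s$, integration by parts in the Area Lemma gives $\E[A_s\omega(s)]=1$. So $\E y_L(Q)\to|Q|$. By Lemma \ref{comp}(c) and \eqref{sigmabound}, the variables $y_L(Q)$ are uniformly integrable.

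Let $Q_1,Q_2\subset S$ be squares whose boundaries are $m$-null. For $\gamma>\Gamma(S)$ we have $y_L(Q_1)m_L(Q_2)\le\gamma\,y_L(Q_2)m_L(Q_1)$ with probability tending to $1$. Passing to expectations, we find
\[
m(Q_2)/|Q_2|\le\Gamma(S)\,m(Q_1)/|Q_1| .
\]
Thus $m$ has a density $m(s)$ that is locally bounded between positive constants, and it varies by a factor of at most $\Gamma(S)$ in the interior of $S$.

Now Theorem \ref{caff} applies to $\sigma$. For fixed $s$ and small $h$, its parallelogram $\Pi$ satisfies the hypothesis of Lemma \ref{harnack}(b) with $b\le C$, with probability tending to $1$. Apply that lemma to $\omega-\min_{S_h(s)}\omega$ and to $\max_{S_h(s)}\omega-\omega$. This gives $\osc_{S_{ch}(s)}\omega\le(1-c)\osc_{S_h(s)}\omega$. By iteration there is $\beta>0$ such that $\Gamma(S)\le1+C\varrho^\beta$ for discs $S$ of small radius $\varrho$, uniformly on compact sets. So $m(s)$ is locally H\"older continuous, and $\sigma$ is $C^2$ with $\det D^2\sigma=\pi^2+m(s)$.

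(b) If $\|\psi\|_{C^2}$ is small, then $\sigma+\psi$ is convex, and the continuous function
\[
\theta=\bigl(\det D^2(\sigma+\psi)-\pi^2\bigr)/m(s)
\]
takes values in $[\frac12,2]$. Let $A'=\theta A$. Comparing both $A$ and $A'$ with $\min(A,A')$ in Lemma \ref{comp}, we get $|\sigma_L'-\sigma_L|\le C\dist(\cdot,\partial\Delta)$ with probability tending to $1$. Every limit point of $\sigma'_L$ has Monge--Amp\`ere measure $\pi^2ds+\theta m=\MA(\sigma+\psi)$. By the comparison principle, $\sigma'_L\to\sigma+\psi$ locally uniformly in probability, and so $f'_L\to(\sigma+\psi)^*$.

Since $\psi=0$ on $\partial Q$, Lemma \ref{comp}(b) gives $H'-H=o(L^2)$ in probability. By \eqref{mahler} and \eqref{dilate}, we obtain events $\mathcal E_L$ with the required convergence, of probability at least $\exp(-I(\psi)L^2-o(L^2))$, where $I(\psi)=-\int\log\theta\,ds$. In particular $I(\psi)\ge0$, and likewise $I(-\psi)\ge0$. In the sum $I(\psi)+I(-\psi)$ the terms linear in $\psi$ cancel, so this sum is at most $C\int|D^2\psi|^2$. The same bound then holds for $I(\psi)$.
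\end{proof}

\section{The resolvent and the Locality Lemma}\label{sec:res}

In this section the $a_x$ are arbitrary positive numbers, and $U\subset\R^2$ is bounded. Let $V$ be a square or a torus, with $|V|$ sites. Each site carries two vertices, a row vertex and a column vertex of $K=K_B$. We use the same letter for a vertex and for its position. Put $\chi_x=1$ for row vertices and $\chi_x=-1$ for column vertices. For $E=e^{-t}$ define
\[
\cA=\begin{pmatrix}0&K\\-K^T&0\end{pmatrix},\qquad W^V_t=W=E(E+\cA)^{-1},\qquad n_x=W_{xx},\qquad p_{xy}=W_{xy}^2,
\]
and
\[
F_t=\log\det(E+\cA)=\log\det(E^2+KK^T).
\]
Then $\|W\|\le1$, $W^T=\chi W\chi$ and $W+W^T=2WW^T$. Hence $p_{xy}=p_{yx}$ and $\sum_yp_{xy}=n_x$. Also
\[
-\partial_tF_t=\tr W=2\tr E^2(E^2+KK^T)^{-1},
\]
which decreases in $t$.

\begin{lemma}[Charge Lemma]\label{charge}
Let $V$ be a square. For every smooth function $\varphi$ on $\R^2$,
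\begin{equation}\label{ident}
\partial_t\sum_x\chi_x\varphi(x)n_x+\frac12\sum_x\nabla\varphi(x)\cdot\nabla_Bn_x
=\sum_{x,y}\chi_x\,p_{xy}\bigl[\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)\bigr].
\end{equation}
Moreover, for every $t$,
\begin{equation}\label{budget}
\int_U\sum_{x,y}p_{xy}|x-y|^2\,dB\le C|V| .
\end{equation}
\end{lemma}

\begin{proof}
For a real function $g$ on the sites, let $F(g)$ be the value of $F_t$ for the matrix $e^{-g}Ke^g$. On a square, the choice $g(x)=b\cdot x$ replaces $B$ by $B+b$. We have $F(g)=\log\det(e^\beta+\cA)$, where $\beta$ is diagonal with entries $\beta_x=-t+2\chi_xg(x)$. Differentiation gives
\[
\partial F/\partial\beta_x=n_x,\qquad\partial n_x/\partial\beta_y=\delta_{xy}n_x-\chi_x\chi_yp_{xy}.
\]
It follows that $\partial_tn_x=-\sum_y(1-\chi_x\chi_y)p_{xy}$ and $\nabla_Bn_x=2\chi_x\sum_yp_{xy}(x-y)$. Together with the symmetry of $p$, these give \eqref{ident}. It also follows that the Hessian of $F$, at any point, is
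\begin{equation}\label{hess}
D^2F(g,g')=2\sum_{x,y}p_{xy}\,(g(x)-g(y))(g'(x)-g'(y)).
\end{equation}

The determinant of $E^2+KK^T$ is a positive combination of squares of minors of $K$. Each minor is a monomial in $e^{B_i}$ of degree at most $|V|$. So
\begin{equation}\label{slope}
0\le\partial_{B_i}F_t\le2|V| .
\end{equation}
By \eqref{hess}, the integrand in \eqref{budget} is $\frac12(\partial_{B_1}^2+\partial_{B_2}^2)F_t$. Now \eqref{slope} gives \eqref{budget}.
\end{proof}

For a square $\Lambda$, let $3\Lambda$ be the concentric square of three times the side. The next lemma is a form of the Combes--Thomas estimate \cite{CT} that allows an error of small rank. Here $\|\cdot\|_1$ is the trace norm, and $W^{3\Lambda}$ is extended by zero.

\begin{lemma}[Locality Lemma]\label{local}
Let $\tau\ge1$ and $|t|\le\tau$, and let $\Lambda$ have side $r\le e^\tau$. Let $V\supset3\Lambda$ be a square, or a torus of side at least $4r$. Then
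\[
\int_U\bigl\|\one_\Lambda(W_t^V-W_t^{3\Lambda})\bigr\|_1\,dB\le C\tau^2 .
\]
The same bound holds for the square of the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
We first work in $3\Lambda$. Fix $i\in\{1,2\}$, and let $\partial_i\Lambda$ be the union of the two extreme lines $\{x_i=\text{const}\}$ of $3\Lambda$. Choose a function $g$ of $x_i$ alone that is $0$ on $\Lambda$, is $3\tau$ on $\partial_i\Lambda$, and has increments at most $\gamma=3\tau/r$ in absolute value.

Regard $F$ as a function of the increments of such functions of $x_i$. By \eqref{hess}, each partial derivative of $F$ is nondecreasing in every increment. On the segment from $-g$ to $g$, each partial derivative therefore lies between its values at the linear functions $\pm\gamma x_i$. Hence
\[
\kappa_i:=F(g)+F(-g)-2F(0)\le\gamma\bigl[\partial_{B_i}F_t(B+\gamma e_i)-\partial_{B_i}F_t(B-\gamma e_i)\bigr].
\]
By \eqref{slope}, $\int_U\kappa_i\,dB\le C\gamma^2r^2\le C\tau^2$.

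Let $J=\binom KE$, and let the columns of $O$ be an orthonormal basis of the range of $J$. The orthogonal projection onto this range is $OO^T=\frac12(1+\chi)-\chi W$. Replacing $K$ by $e^{-g}Ke^g$ replaces $J$ by $e^{-g}Je^g$, and $F=\log\det J^TJ$. Therefore
\[
\kappa_i=\log\det\bigl[(O^Te^{-2g}O)(O^Te^{2g}O)\bigr].
\]
The eigenvalues of the matrix in brackets are the squares of the nonzero singular values of $e^{-g}OO^Te^g$. The latter matrix is idempotent, so these singular values are at least $1$. Thus at most $\kappa_i$ of them exceed $e$. Its block with rows in $\Lambda$ and columns in $\partial_i\Lambda$ is $-e^{3\tau}\chi\one_\Lambda W\one_{\partial_i\Lambda}$. So $\one_\Lambda W^{3\Lambda}\one_{\partial_i\Lambda}$ is the sum of a matrix of rank at most $\kappa_i$ and a matrix of norm at most $e^{1-3\tau}$.

Let $\cA'$ be the part of the matrix $\cA$ of $V$ that joins $3\Lambda$ to its complement. It contains no $a_x$, so $\|\cA'\|\le C$. Its nonzero rows in $3\Lambda$ lie in $\partial_1\Lambda\cup\partial_2\Lambda$. The resolvent identity gives
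\[
\one_\Lambda(W^V-W^{3\Lambda})=-E^{-1}\one_\Lambda W^{3\Lambda}\cA'W^V .
\]
So this matrix is within $Ce^{-2\tau}$ of a matrix of rank at most $\kappa_1+\kappa_2$. It has $2r^2$ rows and norm at most $2$. Its trace norm is therefore at most $2\kappa_1+2\kappa_2+C$, and its squared Hilbert--Schmidt norm is at most twice its trace norm.
\end{proof}

\section{The density of states at the band centre}\label{sec:dos}

We return to independent Gamma weights.

\begin{theorem}\label{main}
Let $\alpha>0$, and let $U\subset\cL$ be open and nonempty. There is a constant $C$ such that for all sufficiently small $E>0$,
\[
\int_UN_B(E)\,dB\ge\exp\Bigl(-C\bigl(|\log E|\,\log|\log E|\bigr)^{2/3}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{generic}
For all $B$ in a dense $G_\delta$ subset of $\cL$ and every $\beta>2/3$, there are arbitrarily small $E>0$ with $N_B(E)\ge\exp(-|\log E|^\beta)$. In particular, for these $B$ the function $N_B$ is continuous at $0$ but is not H\"older continuous there with any exponent.
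\end{corollary}

We prove Theorem \ref{main} by contradiction. We may assume that $U$ is a disc with closure in $\cL$. Let $U'$ be the concentric disc of half the radius. Let $C_0$ be a large constant, and put
\[
M=\bigl\lceil C_0(\tau\log\tau)^{2/3}\bigr\rceil,\qquad\varepsilon=2^{-M},\qquad r=\varepsilon^{-60},\qquad\delta=\varepsilon^{100},\qquad\rho=\tau^3/r^2 .
\]
We take $\tau$ large in terms of $C_0$. The constants $c,C$ below do not depend on $C_0$ or $\tau$. Note that every fixed power of $\tau$ is less than $1/\varepsilon$, and every fixed power of $1/\varepsilon$ is less than $e^\tau$. It suffices to refute the assumption
\begin{equation}\label{hyp}
\int_UN_B(e^{-\tau/2})\,dB\le r^{-7},
\end{equation}
which we make until the end of the proof of Theorem \ref{main}.

By \eqref{hyp}, we can fix a square $V_0$, whose side is a power of $2$ larger than $r^5$, such that
\begin{equation}\label{few}
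\E\int_U\tr W_\tau^{V_0}\,dB\le Cr^{-7}|V_0| .
\end{equation}

Partition $\Z^2$, and each torus of side $L\ge8r$, into squares of side $r$, called \emph{blocks}. We align all dyadic partitions with $V_0$. For a vertex $x$ in a block $\Lambda$ put
\[
\tilde v_x(B)=\int_{-\tau}^\tau(W_t^{3\Lambda})_{xx}\,dt .
\]
The sum $\sum_{x\in\Lambda}\tilde v_x$ depends only on the weights in $3\Lambda$. Changing one weight changes $W^{3\Lambda}_t$ by a matrix of rank at most $2$, so it changes this sum by at most $8\tau$. On the torus define
\[
\tilde F(B)=2\tau L^2-\sum_x\tilde v_x(B),\qquad G=\int_U(\tilde F-2\log Z_L)\,dB .
\]
We have $F_\tau=F_{-\tau}-\int_{-\tau}^\tau\tr W_t\,dt$. Hadamard's inequality gives $0\le F_{-\tau}-2\tau L^2\le Ce^{-\tau}\sum(1+a_x)$. So by the Locality Lemma,
\begin{equation}\label{approx}
\int_U|F_\tau-\tilde F|\,dB\le C\rho L^2+Ce^{-\tau}\sum_x(1+a_x).
\end{equation}

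The next two lemmas show that the local sum $\tilde F$ is close to $2\log Z_L$, even after a small change in the law of the weights.

\begin{lemma}\label{gap}
Let $L$ be sufficiently large.

(a) Under any law of the weights with $\E\sum a_x=O(L^2)$, we have $\E\int_U(2\log Z_L-\tilde F)_+\,dB\le C\rho L^2$.

(b) Under $\PP$, we have $\E G\le C\rho L^2$.
\end{lemma}

\begin{proof}
(a) By \eqref{mahler}, we can multiply the $2L$ entries of $K$ on the boundary of a fundamental square by phases so that $|\det K|\ge4^{-L}Z_L$. This is a bounded perturbation of rank at most $2L$, so it changes $\log\det(e^{-2\tau}+KK^*)$ by at most $C\tau L$. Hence $F_\tau\ge2\log Z_L-C\tau L$, and (a) follows from \eqref{approx}.

(b) We work on the torus of side $\ell=r^4$. Every matching of it that is not perfect has an augmenting path of length at most $C\ell$. This is the usual expansion argument, as in \cite{LN}. By the isoperimetric inequality, a set of $q\le\ell^2/2$ vertices of one sublattice has at least $q+c\sqrt q$ neighbours. Grow alternating paths from the unmatched row vertices. Until an augmenting path appears, the number $q$ of row vertices reached grows by $c\sqrt q$ in each round, so it exceeds $\ell^2/2$ after $C\ell$ rounds. The same holds for column vertices. The two sets reached are then adjacent, which gives the path.

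Let $Z^{(j)}$ be the total weight of the matchings with $j$ unmatched row vertices. There are at most $e^{C\ell}$ paths of length at most $C\ell$. Hence $Z^{(j)}\le\frac12e^TZ^{(j-1)}$ for $B\in U$, where $T=C\ell(1+\max_x|\log a_x|)\ge\tau$. Expanding in minors,
\[
e^{F_T}\le\sum_je^{-2jT}(Z^{(j)})^2\le2Z_\ell^2 .
\]
Since $\tr W_t$ decreases in $t$, it follows that $F_\tau\le2\log Z_\ell+1+T\tr W_\tau$.

Apply the Locality Lemma to squares of side $\ell/4$, both in this torus and in $V_0$. With \eqref{few} it gives $\E\int_U\tr W_\tau\,dB\le C(\tau^2+\ell^2r^{-7})$ on the torus. We always have $\tr W_\tau\le2\ell^2$, and $\log a_x$ has exponential tails. So the event $T>\ell^{1.1}$ contributes $O(1)$ to $\E\int_UT\tr W_\tau\,dB$. By Lemma \ref{limit},
\[
\ell^{-2}\,\E\int_UF_\tau\,dB\le2\int_Uf\,dB+C\ell^{-1/2}+C\ell^{-0.9}(\tau^2+\ell^2r^{-7})\le2\int_Uf\,dB+C\rho .
\]
By \eqref{approx} the same bound holds for $\tilde F$. But $L^{-2}\E\tilde F$ does not depend on $L$, and $L^{-2}\E\log Z_L\to f$.
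\end{proof}

\begin{lemma}[Stability Lemma]\label{stab}
Let $L$ be sufficiently large, and let $\QQ$ be a law of the weights whose relative entropy satisfies $\Ent(\QQ|\PP)\le hL^2$, with $h=C\delta^2M$. Then
\[
\E_\QQ\int_U|\tilde F-2\log Z_L|\,dB\le\varepsilon^{110}L^2 .
\]
\end{lemma}

\begin{proof}
Let $u_x=\log a_x$, and let $\PP_0$ be its law under $\PP$. The entropy inequality gives $\E_\QQ\sum(a_x+|u_x|)\le CL^2$. So Lemma \ref{gap}(a) applies to all the laws below, and it suffices to bound $\E_\QQ G$. The function $\Phi=2\int_U\log Z_L\,dB$ is convex in $u$, and its first two derivatives in each $u_x$ are bounded.

We pass from $\PP$ to $\QQ$ one site at a time, as in Marton's method \cite{Mar}. Order the sites uniformly at random. At stage $j$, the first $j$ sites are \emph{revealed} and carry their values from a sample of $\QQ$. The other sites carry independent values of law $\PP_0$. Let $\gamma_j=L^{-2}\E G+C\rho$ at stage $j$. Here $C$ is the constant of Lemma \ref{gap}(a), so that $\gamma_j\ge0$. By Lemma \ref{gap}(b), $\gamma_0\le C\rho$.

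For an unrevealed site $x$, let $G_x(u)$ be the conditional expectation of $G$ given the revealed data and $u_x=u$. It differs from its $\PP_0$-mean by at most $C(\tau+|u|)$. Let $\mathsf V_j=L^{-2}\,\E\sum_x\Var G_x$, where the sum is over unrevealed sites and the variance is under $\PP_0$. Put $\lambda=\varepsilon^{87}$. We claim that
\begin{equation}\label{selfbound}
\lambda\mathsf V_j\le\gamma_j+Cr\tau^3\lambda^2 .
\end{equation}

To prove this, fix the revealed data. Truncate the centred function $G_x$ at height $C\tau$ and centre it again. This gives a function $k_x$ of mean zero with $|k_x|\le C\tau$ and $\Cov(G_x,k_x)\ge\Var G_x-e^{-\tau}$. Give the unrevealed sites the independent laws $(1-\lambda k_x)\PP_0$. The term of first order in $\lambda$ in the resulting change of $\E G$ is $-\lambda\sum_x\Cov(G_x,k_x)$. We bound the rest from above, separately for the two parts of $G$.

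A block term of $\int_U\tilde F\,dB$ depends on $9r^2$ variables and has conditional standard deviation at most $Cr\tau$. Over these variables, the part of $\prod(1-\lambda k_x)$ of order at least two has $L^2$ norm at most $Cr^2\lambda^2\tau^2$. Summing over the $L^2/r^2$ blocks gives an error of at most $Cr\tau^3\lambda^2L^2$.

The law $\PP_0$ is log-concave, so its density is at least a constant times the smaller of its two tails. Hence the monotone map $u\mapsto u+b_x(u)$ that carries $\PP_0$ to $(1-\lambda k_x)\PP_0$ has $|b_x|\le C\lambda\tau$. By convexity, $\E\Phi$ changes by at least $\sum_x\E[b_x(u_x)\,\partial\Phi/\partial u_x]$. Since $\partial^2\Phi/\partial u_x^2$ is bounded, the $x$-th summand is within $C\lambda^2\tau^2$ of the change caused by altering the law of $u_x$ alone. That change is exactly the first-order term for $x$.

So $L^{-2}\E G$ changes by at most $-\lambda\mathsf V_j+Cr\tau^3\lambda^2$. By Lemma \ref{gap}(a) it cannot fall by more than $\gamma_j$. This proves \eqref{selfbound}.

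Let $\QQ_x$ be the conditional law of $u_x$ under $\QQ$ given the revealed data, and put $\lambda'=\lambda/\tau$. The entropy inequality gives
\[
\int G_x\,d(\QQ_x-\PP_0)\le\Ent(\QQ_x|\PP_0)/\lambda'+\lambda'\Var G_x+C\lambda'^2\tau^3 .
\]
Let $h_j$ be the mean of $\Ent(\QQ_x|\PP_0)$ for the next site $x$ to be revealed. By the chain rule, $\sum_jh_j\le hL^2$. Using \eqref{selfbound}, we get
\[
\gamma_{j+1}\le\gamma_j+\frac{h_j}{\lambda'L^2}+\frac{\gamma_j+Cr\tau^3\lambda^2}{\tau(L^2-j)}+\frac{C\lambda^2\tau}{L^2}.
\]
Stop at $j=(1-\delta^2)L^2$. Up to this stage the numbers $1/(\tau(L^2-j))$ sum to at most $2\tau^{-1}\log(1/\delta)\le1$. Therefore
\[
\gamma_j\le C\bigl(\rho+\tau h/\lambda+r\tau^3\lambda^2\bigr)\le\varepsilon^{112}.
\]
Revealing the last $\delta^2L^2$ sites changes $\E G$ by at most $C\tau\delta^2L^2$, because they form a uniformly random set.
\end{proof}

Let $\eta$ be a smooth probability density supported in the unit disc, and let $\eta_\varepsilon=\varepsilon^{-2}\eta(\cdot/\varepsilon)$. Fix $B_0\in U'$. For a function $\phi$ of $B$, write $\langle\phi\rangle=(\eta_\varepsilon*\phi)(B_0)$. Then
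\begin{equation}\label{smooth}
|\langle\phi\rangle|\le C\varepsilon^{-2}\!\int_U|\phi|,\qquad
|\langle\nabla\phi\rangle|\le C\varepsilon^{-3}\!\int_U|\phi|,\qquad
|\langle\nabla\phi\rangle|\le C\varepsilon^{-1}\sup_U|\phi| .
\end{equation}
Let $\Xi$ be the change in $\sum_x\langle\partial_{B_1}\tilde v_x\rangle$ when the weights in one block are resampled. This is a symmetric random variable that depends on $25$ blocks. Its law is the same on $\Z^2$ and on every torus of side at least $8r$. By \eqref{smooth} and the bounded differences inequality,
\begin{equation}\label{fourth}
\E\,\Xi^4\le C(r\tau/\varepsilon)^4 .
\end{equation}

\begin{lemma}[Variance Lemma]\label{variance}
For every $B_0\in U'$ we have $\E\,\Xi^2\ge cMr^2$.
\end{lemma}

\begin{proof}
Let $s^0=\nabla f(B_0)$. Let $\zeta$ be a smooth function supported in the unit disc, with $\zeta(s)=s_1$ for $|s|\le\frac12$. Put
\[
\psi(s)=\delta\sum_{j_0\le j\le M/2}2^{-j}\zeta\bigl(2^j(s-s^0)\bigr).
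\]
We choose the constant $j_0$ so that $\psi$ is supported in one of finitely many fixed squares $Q\subset\Delta^\circ$. The Hessians of the summands are supported in essentially disjoint annuli. Hence $\int|D^2\psi|^2\le C\delta^2M$ and $\|\psi\|_{C^2}\le C\delta\varepsilon^{-1/2}$.

On the disc of radius $\frac12\varepsilon^{1/2}$ about $s^0$ we have $\nabla\psi=\delta M'e_1$, where $M'\asymp M$ is the number of summands. Consequently
\[
\nabla(\sigma+\psi)^*(B)=\nabla f(B-\delta M'e_1)\qquad\text{for }|B-B_0|\le\varepsilon .
\]
By Theorem \ref{tilt}(a), the numbers $\langle\partial_{B_1}(\sigma+\psi)^*\rangle$ and $\langle\partial_{B_1}f\rangle$ differ by at least $c\delta M$.

Let $\QQ$ be $\PP$ conditioned on the event $\mathcal E_L$ of Theorem \ref{tilt}(b), with $L$ large. Then $\Ent(\QQ|\PP)\le hL^2$ with $h=C\delta^2M$. Put
\[
Y=\sum_x\langle\partial_{B_1}\tilde v_x\rangle=-\langle\partial_{B_1}\tilde F\rangle .
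\]
Apply the Stability Lemma to $\QQ$ and to $\PP$. By \eqref{smooth}, replacing $\tilde F$ by $2\log Z_L$ changes either mean of $Y$ by at most $C\varepsilon^{107}L^2$, which is much less than $\delta L^2$. So
\begin{equation}\label{shift}
|\E_\QQ Y-\E_\PP Y|\ge c\,\delta ML^2 .
\end{equation}

Now reveal the sites in a fixed order. Let $Y_x(u)$ be the $\PP$-conditional expectation of $Y$ given the earlier sites and $u_x=u$. Its oscillation in $u$ is at most $C\tau/\varepsilon$. Let $\lambda=C_1\delta$, where $C_1$ is a constant. The entropy inequality and the chain rule give
\[
|\E_\QQ Y-\E_\PP Y|\le hL^2/\lambda+\lambda\sum_x\E_\QQ\Var Y_x .
\]
Here $\Var Y_x\le C\tau^2/\varepsilon^2$, and it depends only on the weights in the square of side $7r$ about $x$. These squares split into $Cr^2$ families of disjoint squares. Relative entropy with respect to a product measure is superadditive. So by Pinsker's inequality, the total variation distance between $\QQ$ and $\PP$ on such a square is at most $Cr\sqrt h$ on average over $x$. Since $\sum_x\E_\PP\Var Y_x=\Var_\PP Y$ and $\tau^2\varepsilon^{-2}r\sqrt h\le\varepsilon$, we obtain from \eqref{shift}
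\[
c\,\delta M\le C\delta M/C_1+C_1\delta\,(L^{-2}\Var_\PP Y+1).
\]
For large $C_1$ this gives $\Var_\PP Y\ge cML^2$. The Efron--Stein inequality, applied to the blocks, gives $\Var_\PP Y\le(L/r)^2\,\E\,\Xi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ run over the $M+1$ powers of $2$ in $[r\varepsilon^{-3},r\varepsilon^{-4}]$. Fix a smooth function $\varphi$ supported in $[-\frac16,\frac16]^2$, with $\varphi(x)=x_1$ near the origin. Partition $V_0$ into squares of side $R$, and pick one of them uniformly at random, with centre $x_R$. From now on $\PP$ and $\E$ include this choice. Put
\[
\varphi_R(x)=\varphi\Bigl(\frac{x-x_R}R\Bigr),\qquad X_R=\sum_x\nabla\varphi_R(x)\cdot\langle\nabla_B\tilde v_x\rangle .
\]
We show that every $X_R$ is large, and then that some $X_R$ is small.

\medskip
\emph{Lower bound.} We have $\nabla\varphi_R=e_1/R$ on a square of side $cR$. Well inside this square, resample every fifth block in each direction. There are $q\asymp(R/r)^2$ such blocks. The sum $X_R$ changes by $R^{-1}(\Xi_1+\dots+\Xi_q)$, where the $\Xi_i$ are independent copies of $\Xi$. By the Variance Lemma, this change has second moment at least $cM$. Since $q\ge c\varepsilon^{-6}$, the bound \eqref{fourth} shows that its fourth moment is at most $C$ times the square of its second moment. The Paley--Zygmund inequality now gives, for every $B_0\in U'$ and every $R$,
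\begin{equation}\label{lower}
\PP\bigl(|X_R|\ge c\sqrt M\bigr)\ge c .
\end{equation}

\medskip
\emph{Upper bound.} Let $n_x$ and $p_{xy}$ refer to $V_0$, and put $\bar p_{xy}=\langle\int_{-\tau}^\tau p_{xy}\,dt\rangle$. Integrate \eqref{ident} over $t\in[-\tau,\tau]$ with $\varphi=\varphi_R$, and apply $\langle\cdot\rangle$. Three terms are negligible.
\begin{itemize}
\item The boundary term at $t=\tau$ has mean absolute value at most $CR^2\varepsilon^{-2}r^{-7}$, by \eqref{few} and \eqref{smooth}.
\item The boundary term at $t=-\tau$ has mean absolute value at most $CR^2e^{-2\tau}$. Indeed, $\E(1-n_x)\le Ce^{-2\tau}$ there, and $\sum\chi_x\varphi_R(x)=0$.
\item Replacing $\int n_x\,dt$ by $\tilde v_x$ costs at most $CR\varepsilon^{-3}\rho$ in mean, by the Locality Lemma and \eqref{smooth}.
\end{itemize}
Each of these bounds is less than $1$. So, up to an error of bounded mean, $\frac12X_R=\sum_{j\ge0}T_{j,R}$, where
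\[
T_{j,R}=\sum_{2^j\le|x-y|<2^{j+1}}\chi_x\,\bar p_{xy}\bigl[\varphi_R(y)-\varphi_R(x)-\nabla\varphi_R(x)\cdot(y-x)\bigr].
\]

We introduce two quantities that control these terms. The first is
\[
\mu_j=|V_0|^{-1}\,\E\sum_{2^j\le|x-y|<2^{j+1}}\bar p_{xy}|x-y|^2 .
\]
By \eqref{budget}, $\int_{U'}\sum_j\mu_j\,dB_0\le C\tau$.

The second is defined for $j\le64M$. Partition $V_0$ into \emph{$j$-cells}, which are squares whose side $r_j\asymp2^j\tau^4$ is a power of $2$. For $x$ in a $j$-cell $\Lambda$ with $3\Lambda\subset V_0$, define $\tilde p_{xy}$ in the same way as $\bar p_{xy}$, but from $W^{3\Lambda}$. Let $d_j$ be defined like $\mu_j$, with $|\bar p_{xy}-\tilde p_{xy}|$ in place of $\bar p_{xy}$ and with only these $x$ included. We use $|a^2-b^2|\le2|a||a-b|+|a-b|^2$, the Cauchy--Schwarz inequality, \eqref{budget}, and the Hilbert--Schmidt bound of the Locality Lemma. They give
\[
\int_{U'}d_j\,dB_0\le C\tau\Bigl(\frac{2^j\tau}{r_j}+\frac{4^j\tau^2}{r_j^2}\Bigr)\le C\tau^{-2}.
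\]
Since $M\le\tau$, we can fix $B_0\in U'$ so that
\begin{equation}\label{choice}
\sum_j\mu_j\le C\tau,\qquad\sum_jd_j\le C .
\end{equation}

If $2^j>R$, the bracket in $T_{j,R}$ is at most $C2^j/R$, and it vanishes unless $x$ or $y$ lies in the support of $\varphi_R$. So $\E|T_{j,R}|\le C\mu_jR/2^j$. If $R\tau^{-6}<2^j\le R$, the bracket is at most $C|x-y|^2/R^2$, so $\E|T_{j,R}|\le C\mu_j$. For fixed $j$, these bounds sum over $R$ to at most $C\mu_j\log\tau$.

Suppose now that $2^j\le R\tau^{-6}$. The chosen square contains $q=(R/r_j)^2$ of the $j$-cells. For such a cell $\Lambda$, define the matrices
\[
w_\Lambda=\frac12\int_\Lambda D^2\varphi_R,\qquad
Y_\Lambda=r_j^{-2}\sum_{x\in\Lambda}\ \sum_{y:\,2^j\le|x-y|<2^{j+1}}\chi_x\,\tilde p_{xy}\,(y-x)(y-x)^T .
\]
In the integral we regard $\Lambda$ as a union of unit squares. Only cells that meet the support of $\varphi_R$ matter, and for these $3\Lambda\subset V_0$. By Taylor's formula,
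\[
\E\Bigl|T_{j,R}-\sum_\Lambda\tr(w_\Lambda Y_\Lambda)\Bigr|\le C\mu_jr_j/R+Cd_j .
\]
We have $|w_\Lambda|\le C/q$ and $\sum_\Lambda w_\Lambda=0$. The $Y_\Lambda$ are identically distributed, and they fall into nine families of independent matrices. Their mean norm $\mu_j'=\E|Y_\Lambda|$ is at most $C(\mu_j+d_j)$.

Split each $Y_\Lambda$ into three parts according to its norm.
\begin{itemize}
\item The parts with $|Y_\Lambda|\le q\mu_j'\tau^{-4}$ give a sum of mean zero, because $\sum w_\Lambda=0$. Its variance is at most $C\mu_j'^2\tau^{-4}$.
\item By Markov's inequality, the parts with $|Y_\Lambda|>q\mu_j'\tau^2$ all vanish outside an event of probability at most $\tau^{-2}$.
\item The remaining parts give a sum of mean absolute value at most
\[
C\,\E\bigl[|Y_\Lambda|\,;\ q\mu_j'\tau^{-4}<|Y_\Lambda|\le q\mu_j'\tau^2\bigr].
\]
The law of $Y_\Lambda$ does not depend on $R$, and a given number lies in this interval for at most $C\log\tau$ values of $R$. So these bounds sum over $R$ to at most $C\mu_j'\log\tau$.
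\end{itemize}

We collect the estimates and use \eqref{choice}. For each $R$, outside an event of probability at most $CM\tau^{-2}=o(1)$, the variable $|X_R|$ is bounded by a random variable of mean $b_R$, where
\[
\sum_Rb_R\le C(M+\tau\log\tau)\le C\tau\log\tau .
\]
So some $R$ has $b_R\le C\tau\log\tau/M$. For this $R$, Markov's inequality and \eqref{lower} give
\[
M^{3/2}\le C\tau\log\tau .
\]
This contradicts the definition of $M$ if $C_0$ is large. Hence \eqref{hyp} fails for all large $\tau$, that is,
\[
\int_UN_B(e^{-\tau/2})\,dB>2^{-420M}.
\]
The theorem follows on taking $\tau=2|\log E|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Since $\|K_B-K_{B'}\|\to0$ as $B'\to B$, the measure $dN_B$ is weakly continuous in $B$. So the left limit $N_B(E-)$ is lower semicontinuous in $B$. For $k\ge2$, consider the set of $B\in\cL$ such that $N_B(E-)>\exp(-|\log E|^{2/3+1/k})$ for some $E<1/k$. This set is open, and it is dense in $\cL$ by Theorem \ref{main}. By Baire's theorem, the intersection of these sets over $k$ is a dense $G_\delta$.
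\end{proof}

\end{document}
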